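\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}\newcommand\PP{\mathbb P}\newcommand\UU{\mathbb U}
\newcommand\B{\mathcal B}\newcommand\E{\mathcal E}\newcommand\OO{\mathcal O}
\newcommand\SL{\mathrm{SL}}\newcommand\eps{\varepsilon}
\newcommand\Om{\widetilde\Omega}

\begin{document}

\begin{center}
\Large Simultaneous $p$-adic approximation on K3 surfaces\\ with two genus one fibrations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: Take a K3 surface over $\Q$ with infinitely many rational curves over $\Q$ and two non-isotrivial genus one fibrations with irreducible fibers. We prove that it satisfies weak weak approximation outside sparse sets. For each large prime $p$ we discard at most $p^{2-1/100}$ of the roughly $p^2$ residue discs. Points in the remaining discs can then be approximated by a single rational point, at any finite number of primes at once. We also give a version over number fields, which applies to general K3 surfaces of type $(2,2,2)$ and to general double covers of a quadric.
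\medskip

\noindent{\bf Keywords}: K3 surfaces, weak approximation, genus one fibrations, rational curves, elliptic curves over finite fields, Diophantine equations

\begin{center}
\begin{tabular}{rl}
1.& Introduction\\
2.& Multiplication along the fibers\\
3.& Proof of the main theorem\\
4.& There is one large orbit\\
5.& Distinct primes are independent\\
6.& Many fibers are almost generated by the section\\
7.& The section is rarely tangent to torsion\\
  & References
\end{tabular}
\end{center}

\section{Introduction}

Symmetric integral $3\times3$ matrices with zero diagonal and integral eigenvalues correspond to rational points on a K3 surface. Van Luijk [Lu] proved that these points are Zariski dense, by multiplying a rational curve along the fibers of an elliptic fibration. The same construction works on many other K3 surfaces, for instance on many of the surfaces of type $(2,2,2)$ in $(\PP^1)^3$, given by
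\begin{equation}\label{wehler}
\sum_{0\le i,j,k\le 2}c_{ijk}\,x^iy^jz^k=0 .
\end{equation}
Once an equation has many rational solutions, one wants to know how they are distributed. Given solutions modulo powers of several primes, is there one rational solution that reduces to all of them?

Skorobogatov has conjectured that the rational points of a K3 surface are dense in its Brauer--Manin set. The Brauer group is finite modulo constants [SZ]. For a surface with a rational point, the conjecture therefore predicts a positive answer as soon as the primes avoid a fixed finite set. This property is called weak weak approximation. Our main theorem gives a positive answer whenever the local solutions avoid a sparse set at each prime, no matter how many primes are involved.

Let $K$ be a number field. A place $v$ of $K$ has {\em degree one} if $K_v=\Q_p$ for some prime $p=p_v$. A {\em rational curve over $K$} is the image of a nonconstant $K$-morphism from $\PP^1$.

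\begin{theorem}\label{main}
Let $X$ be a K3 surface over $K$ that contains infinitely many rational curves over $K$. Suppose that $X$ has two distinct non-isotrivial genus one fibrations $X\to\PP^1$ over $K$, all of whose fibers are geometrically irreducible. Then there is a constant $p_0$, and for each place $v$ of degree one with $p=p_v\ge p_0$ a set $\Omega_v\subset X(\F_p)$ with
$$
\#\big(X(\F_p)\setminus\Omega_v\big)\le p^{2-1/100},
$$
such that the following holds. Let $S$ be any finite set of such places with distinct residue characteristics. Then the closure of $X(K)$ in $\prod_{v\in S}X(K_v)$ contains every point whose reduction lies in $\prod_{v\in S}\Omega_v$.
\end{theorem}

Neither $p_0$ nor the sets $\Omega_v$ depend on $S$. For $K=\Q$ the set $S$ is an arbitrary finite set of primes $p\ge p_0$. The fibrations need not have sections, and the Picard number may be as small as $2$.

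\begin{corollary}\label{examples}
The conclusion of Theorem \ref{main} holds, after a finite extension of $K$, for
\begin{itemize}
\item[\rm(a)] all surfaces in a dense Zariski open part of the family {\rm(\ref{wehler})}, which has $17$ moduli;
\item[\rm(b)] all surfaces in a dense Zariski open part of the family of double covers of $\PP^1\times\PP^1$ branched in bidegree $(4,4)$, which has $18$ moduli;
\item[\rm(c)] every K3 surface that geometrically has odd Picard number at least $5$ and no smooth rational curve.
\end{itemize}
The surfaces for which it holds over $\Q$ itself are Zariski dense in the family {\rm(\ref{wehler})}.
\end{corollary}

Bogomolov and Tschinkel [BT] proved potential density for all elliptic K3 surfaces. For those with two fibrations, Gvirtz-Chen and Mezzedimi [GM], building on [CZ] and [De], proved that the rational points are potentially not thin. For our surfaces, Theorem \ref{main} is a quantitative strengthening of this, as a thin set misses a positive proportion of $X(\F_p)$ at infinitely many places of degree one.

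Swinnerton-Dyer [SD] used two fibrations to obtain $2$-adic density on some diagonal quartics. Pannekoek [Pa] studied $p$-adic density on Kummer surfaces of squares $E\times E$. The closest result is due to Konstantinou, Navone, and Spencer [KNS] and concerns the same surfaces, with $E/\Q$ without complex multiplication. If $E$ has a rational point of order $2$, they prove density at each large prime separately. Otherwise they construct an infinite set of primes at which density holds simultaneously. Their surfaces have Picard number $19$ and form a one-dimensional family. Our theorem treats all large primes simultaneously, on general members of large families, at the cost of the discarded discs.

We do not prove that $\Omega_v=X(\F_p)$, so we do not obtain weak weak approximation in full. The fibration studied in [Lu] has reducible fibers and is not covered either.

In Section 2 we define a group of multiplications along the fibers of the two fibrations. In Section 3 we deduce Theorem \ref{main} from four statements, which are proved in the remaining sections. Section 4 shows that the group has one large orbit $\Omega_v$ modulo $p$. This follows the model of Bourgain, Gamburd, and Sarnak [BGS] for the Markoff surface; see [FLST] for the difficulties that arise on K3 surfaces.

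Section 5 contains the main step, which is transitivity on $\prod\Omega_v$. For the Markoff surface, Meiri and Puder [MP] obtain such statements by identifying alternating groups. We argue differently. A dependence between two primes would force the numbers of points on the fibers modulo both primes to be proportional, and the statistics of these numbers rule that out. Sections 6 and 7 show that a rational curve meets the large orbit, first modulo $p$ and then $p$-adically.

\section{Multiplication along the fibers}

Let $f$ and $g$ be the two fibrations. We write $h$ for either of them and $h'$ for the other. Their singular fibers are of type $I_1$ or $II$, so each has exactly one singular point. No curve lies in a fiber of both fibrations. Let $d>0$ be the intersection number of a fiber of $f$ and a fiber of $g$.

The locus where $h$ is smooth is a torsor under the N\'eron model $J^h\to\PP^1$ of the Jacobian. For $x$ in this locus, let $\tau_h(x)\in J^h$ be the class of $d\cdot x-H$, where $H$ is the divisor cut out on the fiber through $x$ by a fiber of $h'$. Then $\tau_h(x+z)=\tau_h(x)+dz$. For $n\in\Z$ we get a $K$-morphism
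$$
\phi_n(x)=x+n\tau_h(x),\qquad\text{with}\quad \tau_h\circ\phi_n=(1+nd)\tau_h .
$$

We spread all these data out over the integers of $K$, with finitely many primes inverted. From now on, every place has degree one and residue characteristic at least $p_0$. We enlarge $p_0$ when needed, always independently of $S$. The letters $\ell$ and $\lambda$ denote primes, and we set $\eps=10^{-4}$.

We will often use the following {\em specialization principle}, see [SGA 1], Exp.~XIII. Take a finite \'etale cover of the complement in $\PP^1_{\Z_p}$ of a divisor that is \'etale over $\Z_p$. Then its special fiber is tamely ramified, and it is geometrically connected if the generic fiber is.

If $x\in X(\Q_p)$ lies on a smooth fiber of $h$, then $\tau_h(x)$ lies in a profinite group, so $\phi_n(x)$ makes sense for $n\in\widehat\Z$. Set $\UU=\prod_{\ell\nmid d}\Z_\ell^\times$. We let $u\in\UU$ act as $\phi_n$, where $n$ has component $(u_\ell-1)/d$ at $\ell\nmid d$ and $0$ at $\ell\mid d$. We ignore the singular fibers in $X(\Q_p)$, which form a null set. On $X(\F_p)$ we use the same formula where $h$ is smooth, and we let $\UU$ fix the singular points of the fibers. Using both fibrations, we obtain actions of the free product
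$$\Theta=\UU*\UU .$$
On products over several places $\Theta$ acts diagonally. Let $Z_S$ denote the closure of $X(K)$ in $\prod_{v\in S}X(K_v)$.

\begin{lemma}\label{action}
The group $\Theta$ preserves the natural measure on $X(\Q_p)$, and reduction modulo $p$ is equivariant almost everywhere. If all coordinates of $x\in Z_S$ lie on smooth fibers of $h$, then $\phi_n(x)\in Z_S$ for all $n\in\widehat\Z$.
\end{lemma}
\begin{proof}
The measure comes from a regular $2$-form, so it disintegrates into Haar measures on the fibers. On each fiber $u\in\UU$ acts by an affine automorphism, which preserves Haar measure. It permutes the points of the fiber that reduce to smooth points of $h$, compatibly with reduction. Hence it permutes the remaining points, and these all have the same reduction. The last statement follows by continuity, first in $x$ for $n\in\Z$ and then in $n$.
\end{proof}

For $t\in\PP^1(\F_p)$ set $N_h(t)=\#J^h_t(\F_p)$, and for $x\in X(\F_p)$ set $N_h(x)=N_h(h(x))$. These numbers lie in the Hasse interval $|N-p-1|\le2\sqrt p$. We call a fiber {\em plain} if it is smooth and $N_h(t)\neq p$, so that $N_h(t)$ is prime to $p$.

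\begin{lemma}\label{count}
There is a constant $\lambda_0$ for which the following hold.
\begin{itemize}
\item[\rm(a)] Each value of $N_h(t)$ occurs for $O(\sqrt p\log^2p)$ values of $t$. Hence $k\mid N_h(t)$ for $O((p/k+\sqrt p)\log^2p)$ values of $t$.
\item[\rm(b)] For $\lambda_0<\lambda<\sqrt p$, the geometric monodromy group of $J^h[\lambda]$ modulo $p$ is $\SL_2(\F_\lambda)$. The proportion of $t$ with $N_h(t)\equiv r \pmod\lambda$ is
$$
\frac{\lambda+\chi\big((r-p-1)^2-4p\big)}{\lambda^2-1}+O(\lambda^3p^{-1/2}),
$$
where $\chi$ is the quadratic character modulo $\lambda$.
\item[\rm(c)] For $\lambda>\lambda_0$, the proportion of $t$ with $\lambda\mid N_h(t)$ is $O(\lambda^{-1/2}+p^{-1/3})$.
\end{itemize}
\end{lemma}
\begin{proof}
The $j$-map is nonconstant of bounded degree, so (a) follows from the upper bound for the size of an isogeny class, see [Le1], Prop.~1.9. In characteristic $0$ the monodromy group has finite index in $\SL_2(\Z)$, and specialization gives the first claim of (b). There are $\lambda^2+\lambda\chi(a^2-4p)$ matrices over $\F_\lambda$ with trace $a$ and determinant $p$, so the second claim is Chebotarev's theorem. For (c), use (b) if $p\ge\lambda^8$ and (a) otherwise.
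\end{proof}

\begin{definition}
Let $\B$ be a set of primes containing those that divide $d$, and let $y\in X(\F_p)$ lie on a plain fiber of $h$. Let $m$ be the product of the primes outside $\B$ that divide $N=N_h(y)$ exactly once and divide the order of $\tau_h(y)$. Let $C_m$ be the subgroup of order $m$ of $J^h_{h(y)}(\F_p)$. The {\em $h$-packet} of $y$ relative to $\B$ is the set of $y'\in y+C_m$ for which $m$ divides the order of $\tau_h(y')$. Its {\em defect} is $N/m$.
\end{definition}

The packets partition the plain fibers. The packet above is one orbit of $\prod_{\ell\mid m}\Z_\ell^\times\subset\UU$, and it has $\varphi(m)=mp^{-o(1)}$ elements. Let $o\in y+C_m$ be the point for which $\tau_h(o)$ has order prime to $m$. Then the indicator function of the packet is
\begin{equation}\label{moebius}
\sum_{e\mid m}\mu(e)\,1_{o+C_{m/e}} .
\end{equation}
When $\B$ is not mentioned, it is the set of primes dividing $d$.

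\begin{lemma}\label{defect}
Let $1\le Y\le\sqrt p$. Outside a proportion $p^{o(1)}Y^{-1/4}$ of all $t$, the squarefull part of $N_h(t)$ is at most $Y^{3/4}/d$. Outside the same proportion of $X(\F_p)$, every point lies in an $h$-packet of defect at most $Y$.
\end{lemma}
\begin{proof}
If the squarefull part of $N$ is larger, then $N=e^2b$ with $e\gg Y^{1/4}$. In the Hasse interval, the values $e\le p^{1/3}$ give $O(\sqrt p\,Y^{-1/4}+p^{1/3})$ such $N$. For larger $e$ we have $b\le2p^{1/3}$, and each $b$ allows $O(1)$ values of $e$. Now apply Lemma \ref{count}(a), which also disposes of the fibers that are not plain. On the remaining fibers, a defect larger than $Y$ forces $y$ into one specific coset of index $i$, for some divisor $i>Y^{1/4}$ of $N$. There are $p^{o(1)}$ divisors.
\end{proof}

\section{Proof of the main theorem}

The next two theorems are proved in Sections 4 and 5.

\begin{theorem}\label{giant}
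The group $\Theta$ has an orbit $\Omega_v\subset X(\F_p)$ whose complement has at most $p^{2-1/100}$ points.
\end{theorem}

\begin{theorem}\label{indep}
If the places in $S$ have distinct residue characteristics, then $\Theta$ acts transitively on $\prod_{v\in S}\Omega_v$.
\end{theorem}

The next two propositions are proved in Sections 6 and 7. In both, $\E$ is a non-isotrivial elliptic curve over $K(u)$, and $P\in\E(K(u))$ has infinite order.

\begin{proposition}\label{index}
There are $c>0$ and $\ell_0$ such that, for large $p$ and at least $cp$ values $\bar u\in\F_p$, the index of $\langle P(\bar u)\rangle$ in $\E_{\bar u}(\F_p)$ has no prime factor larger than $\ell_0$.
\end{proposition}

\begin{proposition}\label{transv}
For all but $o(p)$ values $\bar u\in\F_p$ the following holds. Let $u_0\in\Z_p$ lift $\bar u$, and set $N=\#\E_{\bar u}(\F_p)$. Then the formal group parameter of $N\cdot P(u_0+e)$ is a power series in $\Z_p[[e]]$ whose linear coefficient is a unit.
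\end{proposition}

We first describe the action inside a residue disc. Call $\bar x\in X(\F_p)$ {\em plain} if both fibers through it are plain and $(f,g)$ is \'etale at $\bar x$. All but a proportion $O(p^{-1/3})$ of the points are plain. The functions $f$ and $g$ identify the residue disc $\Delta$ of a plain point with $p\Z_p\times p\Z_p$. We call the intersections of $\Delta$ with the fibers {\em leaves}.

For $x\in\Delta$, the group containing $\tau_h(x)$ is the product of a group of order prime to $p$ and the kernel of reduction, which the logarithm identifies with $p\Z_p$. Let $\sigma_h(x)\in p\Z_p$ be the component of $\tau_h(x)$ in the latter. Set
$$\Delta^*=\{x\in\Delta:\ \sigma_f(x),\ \sigma_g(x)\notin p^2\Z_p\}.$$

\begin{lemma}\label{local}
The set $\Delta^*$ has relative measure at least $1-2/p$ in $\Delta$.
\begin{itemize}
\item[\rm(a)] A measurable subset of $\Delta$ that is invariant under both copies of $\Z_p^\times$ in $\Theta$ contains almost all or almost none of $\Delta^*$.
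\item[\rm(b)] A subset of $\Delta$ that contains $\Delta^*$ and is stable under all $\phi_n$ with $n\in\Z_p$, for both fibrations, equals $\Delta$.
\item[\rm(c)] For $k\ge1$, the orbit of $x\in\Delta^*$ under the two copies of $1+p^k\Z_p$ contains a neighborhood of $x$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\sigma_h$ maps each $h$-leaf isometrically onto $p\Z_p$, and $\phi_n$ multiplies it by $1+nd$. This gives (c).

The classes modulo $p^2$ in $\Delta$ form a plane over $\F_p$, with $f$-leaves as columns and $g$-leaves as rows. Modulo $p^2$, the function $N_h(\bar x)\sigma_h$ is the formal parameter of $N_h(\bar x)\tau_h$, which is an integral power series in the coordinates. So $\Delta^*$ is the complement of two lines. The first meets each column once, and the second meets each row once.

On $\Delta^*$, the indicator function of a set as in (a) is constant along the leaves of both fibrations. Any two classes $(a,b)$ and $(a',b')$ of $\Delta^*$ are linked through classes $(a,b'')$ and $(a',b'')$ of $\Delta^*$, since at most four values of $b''$ are excluded. This proves (a). A set as in (b) contains every $f$-leaf that meets $\Delta^*$, hence all columns but at most one. It then contains a point with $\sigma_g\notin p^2\Z_p$ on each $g$-leaf, hence every $g$-leaf.
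\end{proof}

Only finitely many rational curves on $X$ lie in fibers of $h$. If $\tau_h$ has order $m$ along any other rational curve, we get a nonconstant map $\PP^1\to X_1(m)$, so $m$ is bounded. There are only finitely many such curves as well. We can therefore fix a nonconstant $K$-morphism $\gamma\colon\PP^1\to X$ whose image lies neither in a fiber nor in the ramification locus of $(f,g)$, and for which $\tau_f\circ\gamma$ and $\tau_g\circ\gamma$ have infinite order.

\begin{lemma}\label{seed}
The set $\gamma(\PP^1(K_v))$ meets $\Delta^*$ for some plain point of $\Omega_v$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{index} to $\tau_f\circ\gamma$. After discarding $o(p)$ of the $cp$ values $\bar u$, we may assume that $\gamma(\bar u)$ is plain, that Proposition \ref{transv} applies to both $\tau_f\circ\gamma$ and $\tau_g\circ\gamma$, and that the squarefull part of $N_f(\gamma(\bar u))$ is at most $p^\eps$. The $f$-packets of the points $\gamma(\bar u)$ then have defect $O(p^\eps)$, and they lie in $\gg p$ different fibers. Together they have at least $p^{2-2\eps}$ points, so one of them lies in $\Omega_v$. On the residue disc of the corresponding $\bar u$, each of $\sigma_f\circ\gamma$ and $\sigma_g\circ\gamma$ vanishes modulo $p^2$ on only one class modulo $p^2$.
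\end{proof}

From here on, invariance is meant up to null sets. Let $D_v$ be the union of the residue discs over $\Omega_v$. Choose one plain point of $\Omega_v$, and let $\Om_v\subset D_v$ be the smallest $\Theta$-invariant set containing its $\Delta^*$. By Lemma \ref{local}(a), the action on $\Om_v$ is ergodic. The set $\Om_v$ meets all discs of $D_v$ in the same relative measure, which is at least $1-2/p$. By Lemma \ref{local}(a) again, it contains $\Delta^*$ for every plain point of $\Omega_v$.

\begin{lemma}\label{ergodic}
For every $R\subset S$, the action of $\Theta$ on
$$Y(R,S)=\prod_{v\in R}\Om_v\times\prod_{v\in S\setminus R}\Omega_v$$
is ergodic.
\end{lemma}
\begin{proof}
We use induction on $|R|+|S|$. The case $R=\emptyset$ is Theorem \ref{indep}, and we have just seen the case $|S|=1$. Otherwise, choose $v\in R$ and $w\in S\setminus\{v\}$, and set $W=S\setminus\{v,w\}$.

At a place other than $v$, call a point of the reduction {\em free} if both fibers through it are smooth and have order prime to $p_v$. By Lemma \ref{count}(c), at least $9/10$ of the points of each large orbit are free. The maps $\phi_n$ with $n\in\Z_{p_v}$ fix the residue disc of a free point pointwise.

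Let $\OO$ be an invariant set of normalized measure $c>0$. By induction, its conditional measures over $Y(R\setminus\{v\},S)$ and over $Y(R\setminus\{w\},S\setminus\{w\})$ are both constant, equal to $c$. Fix free points at the places in $W$, and consider the part of $\OO$ lying over them. On this part the $v$-coordinate is uniformly distributed in $\Om_v$, and the reduction of the $w$-coordinate is uniformly distributed in $\Omega_w$. So on a subset of positive measure, the $v$-coordinate lies in some $\Delta^*$ and all other coordinates reduce to free points.

There the two copies of $\Z_{p_v}^\times$ move only the $v$-coordinate. By Lemma \ref{local}(a), the corresponding fibers of $\OO$ over $Y(R\setminus\{v\},S)$ contain $\Delta^*$. Hence $c>1/2$. This holds for every invariant set of positive measure, so the action is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
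For each $v\in S$, choose a point of $\gamma(\PP^1(K_v))$ as in Lemma \ref{seed}. By weak approximation on $\PP^1$, the resulting tuple lies in $Z_S$. For large $k$, the copies of $1+p_v^k\Z_{p_v}$ act trivially on the chosen discs at the places other than $v$. By Lemmas \ref{action} and \ref{local}(c), the set $Z_S$ contains a neighborhood of the tuple. As $Z_S$ is invariant, Lemma \ref{ergodic} shows that it contains almost all of $\prod\Om_v$.

We now replace the factors $\Om_v$ by $D_v$, one at a time. By Theorem \ref{indep}, it is enough to do this over a single point of $\prod\Omega_w$. We choose a point that is plain at $v$ and free at all other places. For almost every choice of the other coordinates, the fiber of $Z_S$ in the $v$-direction is closed and contains almost all of $\Delta^*$. It is stable under $\phi_n$ for $n\in\Z_{p_v}$, so it contains $\Delta$ by Lemma \ref{local}(b). In the end $Z_S$ contains almost all of $\prod D_v$. Since $Z_S$ is closed, it contains all of it.
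\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Reducible curves have codimension $2$ among curves of type $(2,2)$, and squares have codimension $2$ among binary quartics. So on a general surface in (a) or (b), the first two projections have only irreducible fibers. They also have nodal fibers, so they are not isotrivial.

In case (c), the N\'eron--Severi lattice has infinitely many primitive isotropic vectors by Meyer's theorem. As there are no smooth rational curves, each defines a fibration with irreducible fibers. An isotrivial one would have only fibers of type $II$, hence $j=0$. Its Jacobian would have a non-symplectic automorphism of order $3$, which forces the Picard number to be even.

Over $\overline K$ there are infinitely many rational curves on $X$, see [CGL], Thm.~A. As above, one of them is not in a fiber of $f$ and has $\tau_f$ of infinite order. Its images under the maps $\phi_n$ are infinitely many rational curves over one number field.

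For the last statement, consider the surfaces in (a) over $\Q$ for which some fiber of $f$ over a point of $\Q$ is a nodal curve parametrized over $\Q$. As the point varies, they form a Zariski dense set. The three covering involutions $\iota_i$ act on the fiber classes $F_i$ by $F_i\mapsto -F_i+2F_j+2F_k$, fixing $F_j$ and $F_k$. So $\iota_1\iota_3$ is a translation of infinite order along the fibers of $g$. Its powers carry the nodal curve to infinitely many rational curves over $\Q$.
\end{proof}

\section{There is one large orbit}

Write $X_s$ for the fiber of $h$ over $s$. For smooth $X_s$ and $X_{s'}$, let $U(s,s')$ be the set of $t\in\PP^1$ over which $h'$ has a smooth fiber and is unramified on both $X_s$ and $X_{s'}$. Let $T_m(s,s')$ be the curve of triples $(x,x',Q)$ with
$$
x\in X_s,\quad x'\in X_{s'},\quad h'(x)=h'(x')=t\in U(s,s'),\quad Q\in J^{h'}_t,\quad mQ=x-x'.
$$
It is an \'etale cover of $U(s,s')$ of degree $d^2m^2$. Choose a dense open set $V$ of pairs $(s,s')$ over which the complement of $U(s,s')$ is finite \'etale, and spread it out with this property.

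\begin{lemma}\label{connected}
Let $(s,s')\in V(\F_p)$, and let $m$ and $n$ be prime to $p$. Choose origins on $X_s$ and $X_{s'}$. Then the pull-back of $T_m(s,s')$ under multiplication by $n$ on $X_s\times X_{s'}$ is geometrically connected.
\end{lemma}
\begin{proof}
By specialization we may work over $\C$. The curves in question form a locally trivial family over $V$, so it suffices to treat one pair. Fix a general $s'$. Let $X_1\subset X$ be the union of the smooth fibers of $h$. Let $X_2$ be the union of the smooth fibers of $h'$ that are transversal to $X_{s'}$, and set $X_0=X_1\cap X_2$.

The maps $\pi_1(X_0)\to\pi_1(X_i)$ are surjective. The two fibrations have no common component, so each loop around a component of $X\setminus X_0$ lies in one of the two kernels. As $X$ is simply connected, the kernels generate $\pi_1(X_0)$. Hence $\pi_1(X_0)\to\pi_1(X_1)\times\pi_1(X_2)$ is surjective.

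For general $s$, the image of $\pi_1(X_s\cap X_0)$ is the kernel of $\pi_1(X_0)\to\pi_1(h(X_1))$, see [No], Lemma 1.5. The kernel of $\pi_1(X_1)\to\pi_1(h(X_1))$ is $\pi_1(X_s)$, because $h(X_1)$ is an affine curve. Therefore
$$\pi_1(X_s\cap X_0)\to\pi_1(X_s)\times\pi_1(X_2)$$
is surjective. This means that a connected \'etale cover of $X_2$ stays connected over every connected \'etale cover of $X_s$.

Apply this to the cover of $X_2$ formed by the triples $(x,y',Q)$ with $y'\in X_{s'}$, $h'(x)=h'(ny')$, and $mQ=x-ny'$. It is connected, since $(y',Q)$ identifies it with an elliptic scheme over an open part of $X_{s'}$.
\end{proof}

\begin{lemma}\label{weil}
Suppose that $(s,s')\in V(\F_p)$, that both fibers are plain, and that $m<p$. Let $H\subset X_s(\F_p)$ and $H'\subset X_{s'}(\F_p)$ be cosets of subgroups. Then the number of $\F_p$-points of $T_m(s,s')$ with $x\in H$ and $x'\in H'$ is $|H||H'|/p+O(m^2\sqrt p)$.
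\end{lemma}
\begin{proof}
Expand the indicator function of $H\times H'$ in characters. The absolute values of the coefficients add up to $1$. Through the Lang isogeny, a nontrivial character is the trace function of a geometrically nontrivial local system of rank one on $X_s\times X_{s'}$, of order prime to $p$. By Lemma \ref{connected}, the curve $T_m(s,s')$ is geometrically irreducible and the local system stays geometrically nontrivial on it. The curve is a tame cover, so its Euler characteristic is $O(m^2)$. Now apply Weil's bound.
\end{proof}

\begin{proposition}\label{mixing}
Let $A$ be a union of $f$-packets relative to one set of primes, and let $A'$ be a union of $g$-packets relative to another. Suppose that all these packets have defect at most $Y$. Then
$$|A\cap A'|=|A||A'|/p^2+O\big(Y^2p^{19/10+o(1)}\big).$$
\end{proposition}
\begin{proof}
A fiber contains at most $Yp^{o(1)}$ packets of defect at most $Y$. So it suffices to obtain the error term $p^{19/10+o(1)}$ when $A$ and $A'$ each have at most one packet in every fiber. Set $\beta=|A|/p$.

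For $m<p$, let $H$ run over the cosets of $mJ^g_t(\F_p)$ in all smooth fibers of $g$, and let $w(H)$ be the reciprocal of the index of $H$. That index equals $\#J^g_t(\F_p)[m]$. Hence $\sum|A\cap H|^2/w(H)$ counts the triples $(x,x',Q)$ with $x,x'\in A$ in one smooth fiber of $g$ and $mQ=x-x'$.

Sort these triples by $(s,s')=(f(x),f(x'))$. The $O(p)$ pairs outside $V$ contribute $O(m^2p^2)$. For the other pairs, the values $t\notin U(s,s')$ contribute $O(m^2)$ each, and for the rest we use (\ref{moebius}) and Lemma \ref{weil}. The total is $|A|^2/p+O(m^2p^{5/2+o(1)})$. Since $\sum w(H)=p+O(1)$ and $\sum|A\cap H|=|A|+O(p)$, we get
$$
\sum_H\frac{\big(|A\cap H|-w(H)\beta\big)^2}{w(H)}\ll m^2p^{5/2+o(1)} .
$$
Suppose that in some smooth fibers of $g$ we choose one coset $H_t$ of index $m$. Each $H_t$ is a union of sets $H$ of total weight $1/m$. By the Cauchy--Schwarz inequality,
$$\sum_t\big|\,|A\cap H_t|-\beta/m\,\big|\ll m^{1/2}p^{7/4+o(1)}.$$

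Now expand the packets of $A'$ by (\ref{moebius}), and replace $|A\cap H_t|$ by $\beta/m$ for every coset $H_t$ of index $m$ that occurs. The indices $m\le p^{1/10}$ cause a total error of $p^{3/20+7/4+o(1)}$. Each of the $p^{1+o(1)}$ cosets of larger index causes an error $O(p^{9/10})$. The result of the replacement is $\beta|A'|/p+O(p^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{giant}]
Let $A\subset X(\F_p)$ be invariant, with complement $A'$. Both sets are unions of packets, apart from points on fibers that are not plain. Keep only the packets of defect at most $Y=p^{2/45}$. Lemma \ref{defect} and Proposition \ref{mixing} give $|A||A'|\le p^{4-1/90+o(1)}$. So $A$ or $A'$ has at most $p^{2-1/100}$ points. If all orbits were that small, some union of orbits would contain about half of $X(\F_p)$, which is impossible.
\end{proof}

\section{Distinct primes are independent}

To move a point at one place while fixing a point at another, we can only use primes that do not divide the orders of the fibers through the fixed point. Our first lemma says that one move along a fiber usually reduces the common factor that stands in the way. Set
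$$\kappa(k)=\min\Big(p^{1/2-1/112},\ p^\eps\max\big(1,k^2/\sqrt p\big)\Big).$$

\begin{lemma}\label{spread}
All but $O(p^{2-1/30})$ points $y$ on plain fibers of $h$ have the following property. Let $m$ be a squarefree divisor of $N_h(y)$ that is prime to $k=N_h(y)/m$, with $k\le p^{3/4}$. Then for every integer $b\ge\kappa(k)$, at most $mp^{-\eps/3}$ points $y'\in y+C_m$ satisfy $b\mid N_{h'}(y')$.
\end{lemma}
\begin{proof}
We first treat $b\ge p^{1/2-1/112}$. Fix a plain fiber $X_s$, a point $z\in C_m$, and a prime $\lambda$ between $p^{1/14}$ and $2p^{1/14}$. Pull $J^{h'}[\lambda]$ back to $X_s$, once by $y\mapsto h'(y)$ and once by $y\mapsto h'(y+z)$. Both pull-backs have geometric monodromy group $\SL_2(\F_\lambda)$, because this group has no proper subgroup of index at most $d$.

For the first pull-back, the inertia has order divisible by $\lambda$ exactly at the points of $X_s$ on nodal fibers of $h'$. These form a nonempty set of at most $24d$ points. For the second we get the translate of this set. If $z$ has order larger than $24d$, the two sets differ, so the two $\mathrm{PSL}_2$-covers are not isomorphic. By Goursat's lemma the joint monodromy group is then $\SL_2(\F_\lambda)^2$. By Chebotarev's theorem, the number of $y\in X_s(\F_p)$ with $N_{h'}(y)\equiv N_{h'}(y+z)\pmod\lambda$ is
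$$O(p/\lambda+\lambda^6\sqrt p)=O(p^{13/14}).$$

Sum over $z$, noting that $m\gg p^{1/4}$. On average, a coset of $C_m$ contains $O(m^2p^{-1/14})$ pairs of points with the same value of $N_{h'}$. All but a proportion $O(p^{-1/28})$ of the cosets contain at most $m^2p^{-1/28}$ such pairs. On these cosets each value is taken at most $mp^{-1/56}$ times. The Hasse interval contains at most $5p^{1/112}$ multiples of $b$, which gives the required bound. There are $p^{o(1)}$ choices for $m$ in each fiber.

It remains to treat $p^\eps\max(1,k^2/\sqrt p)\le b<\sqrt p$, where $k<\sqrt p$. Fix $b$ and a dyadic range for $k$, and let $M\asymp p/k$ be the size of the cosets in that range. Set $\theta=p^{-\eps/3}$ and $T=\{t: b\mid N_{h'}(t)\}$, so that $|T|\ll p\log^2p/b$.

Let $\Sigma$ be the set of $s$ for which some coset in $X_s$ violates the bound, and choose one such coset for each $s$. After removing $O(1)$ elements from $\Sigma$, only $O(|\Sigma|)$ pairs in $\Sigma^2$ lie outside $V$. Count the pairs of points of the chosen cosets that lie in one fiber of $h'$. The Cauchy--Schwarz inequality and Lemma \ref{weil} for $T_1(s,s')$ give
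$$
\frac{(|\Sigma|\theta M)^2}{|T|}\ll|\Sigma|M+|\Sigma|^2\Big(\frac{M^2}p+\sqrt p\Big).
$$
By the lower bound on $b$, the last term is negligible compared with the left side. Hence $|\Sigma|\ll1+kp^\eps/b$. Summing over $b$ and the dyadic ranges, we find that only $O(p^{1/2+2\eps})$ fibers are affected.
\end{proof}

For the rest of this section we write $L=\log p$. The next lemma is where we use that the residue characteristics are distinct.

\begin{lemma}\label{untied}
Let $v$ and $w$ have residue characteristics $p>q$. Let $(x,y)$ be any random pair for which $x$ is uniformly distributed in $\Omega_w$ and $y$ is uniformly distributed in $\Omega_v$. Then
$$\gcd\big(N_f(x),N_f(y)\big)\le p^{1/2+\eps}$$
with probability at least $L^{-4}$.
\end{lemma}
\begin{proof}
Suppose not. Then $q>\sqrt p$. Write $N_f(x)/N_f(y)=b/a$ in lowest terms. With probability more than $1-L^{-4}$ we have $a\le2p^{1/2-\eps}$.

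All the fractions $b/a$ lie in an interval of length $O(p^{-1/2})$. It contains $O(1+A^2/\sqrt p)$ fractions with $A\le a<2A$, and each allows $O(\sqrt p/A)$ values of $N_f(y)$. So the range $p^{1/10}\le a\le2p^{1/2-\eps}$ accounts for $O(p^{1/2-\eps})$ values of $N_f(y)$. By Lemma \ref{count}(a) it has probability $O(p^{-\eps}L^2)$. At most one fraction in the interval has $a<p^{1/10}$. Hence there are fixed $a,b\le2p^{1/10}$ such that $aN_f(x)=bN_f(y)$ with probability at least $1-2L^{-4}$.

Take a prime $\lambda\nmid ab$ with $\lambda_0<\lambda\le L^{3/2}$, and compare the distributions modulo $\lambda$, using Lemma \ref{count}(b) and Theorem \ref{giant}. They agree up to $O(L^{-4})=o(\lambda^{-2})$. So the two polynomials
$$(r-p-1)^2-4p\qquad\text{and}\qquad\big(r-(q+1)a/b\big)^2-4qa^2/b^2$$
have the same quadratic character at every $r\in\F_\lambda$. By Weil's bound their product is a square in $\F_\lambda[r]$, provided that $\lambda_0$ is large. Both are monic and squarefree, so they are equal. This gives $pb^2\equiv qa^2\pmod\lambda$.

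The product of all these primes $\lambda$ exceeds $p^2$. We conclude that $pb^2=qa^2$, which is impossible for distinct primes $p$ and $q$.
\end{proof}

When $S$ is large, we need points at all remaining places whose fibers together involve few primes.

\begin{lemma}\label{park}
Let $v$ have residue characteristic $p$, and let $W$ be a set of places with distinct residue characteristics less than $p$. There are points $x_w\in\Omega_w$ for $w\in W$, and a set of primes $\B$, with the following properties. The set $\B$ contains all prime factors of $d$ and of the numbers $N_f(x_w)N_g(x_w)$. For both fibrations, all but a proportion $O(L^{-10})$ of $X(\F_p)$ lies in packets relative to $\B$ of defect at most $p^{2\eps}$.
\end{lemma}
\begin{proof}
Set $z=\exp(L^{2/3})$. Put all primes up to $z$ in $\B$, and add each larger prime independently with probability $L^{-20}$.

Let $w\in W$ have residue characteristic $q$. If $2q\le z$, any point $x_w$ will do. Otherwise, by Lemma \ref{count}(a), a given prime $\ell>z$ divides $N_fN_g$ on a proportion at most $z^{-1/3}$ of $\Omega_w$. Each value of $N_fN_g$ has at most $3L^{1/3}$ prime factors above $z$. So we can choose $z^{1/4}$ points of $\Omega_w$, one after another, whose sets of prime factors above $z$ are disjoint. These sets lie in $\B$ independently, each with probability at least $L^{-60L^{1/3}}\ge z^{-1/8}$. The probability that all of them fail, for some $w$, is at most $p\exp(-z^{1/8})=o(1)$.

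Now consider the place $v$. A given $N_h(t)$ has a prime factor $\ell>z$ in $\B$ with probability at most $L^{-19}$. By Markov's inequality, with probability $1-o(1)$ this happens for a proportion at most $L^{-10}$ of all $t$. Fix a set $\B$ with both properties.

If the primes up to $z$ contribute more than $p^\eps$ to $N_h(t)$, then $N_h(t)$ has a divisor $k$ composed of such primes, with $p^\eps<k\le p^\eps z$. By Lemma \ref{count}(a) and Rankin's trick, the proportion of these $t$ is
$$
\ll L^2\sum_k\frac1k\le L^2p^{-\eps/\log z}\prod_{\ell\le z}\big(1-\ell^{-1+1/\log z}\big)^{-1}\ll L^{O(1)}e^{-\eps L^{1/3}}\ll L^{-10}.
$$
For the remaining $t$, the primes in $\B$ contribute at most $p^\eps$ to $N_h(t)$. Now apply Lemma \ref{defect} with $Y=p^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
We use induction on $|S|$, and we may assume $|S|\ge2$. Let $v\in S$ have the largest residue characteristic $p$. Choose another place $w\in S$, and set $W=S\setminus\{v,w\}$. Let $\OO$ be an orbit. By induction, all fibers of the projection of $\OO$ that forgets $v$ have the same size, and likewise for $w$. We will find one fiber in the $v$-direction that contains more than half of $\Omega_v$. Then $\OO$ contains more than half of the product. As this applies to every orbit, there is only one.

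Take $x_W=(x_{w'})_{w'\in W}$ and $\B$ from Lemma \ref{park}. Set
$$\mathcal J=\{(x,y)\in\Omega_w\times\Omega_v:\ (x_W,x,y)\in\OO\}.$$
The uniform distribution on $\mathcal J$ has uniform marginals. For $x\in\Omega_w$, let $\B_h(x)$ consist of $\B$ and the primes dividing $N_h(x)$. Below, $h$-packets at $v$ are taken relative to $\B_h(x)$. The elements of $\UU$ that act transitively on such a packet fix $x_W$ and $x$. So the fiber $\mathcal J_x\subset\Omega_v$ contains the packets of all its points. Outside an event of probability $O(L^{-10})$, the defect of the $h$-packet of $y$ is at most
\begin{equation}\label{gcd}
p^{2\eps}\gcd\big(N_h(x),N_h(y)\big).
\end{equation}

Set $h_i=f$ for even $i$ and $h_i=g$ for odd $i$. Choose $(x,y_0)$ uniformly in $\mathcal J$. For $0\le i\le8$, choose $y_{i+1}$ uniformly in the $h_i$-packet of $y_i$, or set $y_{i+1}=y_i$ if the fiber is not plain. As the packets form a partition, each pair $(x,y_i)$ is uniformly distributed in $\mathcal J$. Define exponents by
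$$\alpha_0=\tfrac12+3\eps,\qquad p^{\alpha_{i+1}}=p^{2\eps}\kappa(p^{\alpha_i}).$$
Then $\alpha_1=\frac12-\frac1{112}+2\eps$, and $\alpha_{i+1}=\max(0,2\alpha_i-\frac12)+3\eps$ for $i\ge1$. One finds $\alpha_6<\frac14$, so $\alpha_i=3\eps$ for $i\ge7$.

Let $E_i$ be the event that $y_i$ lies in an $h_i$-packet of defect at most $p^{\alpha_i}$. Lemma \ref{untied} and (\ref{gcd}) give $\Pr(E_0)\gg L^{-4}$. Suppose that $E_i$ holds and that $y_i$ has the property in Lemma \ref{spread}. Apply that property to each of the $p^{o(1)}$ divisors of $N_{h_{i+1}}(x)$. With conditional probability $1-p^{-\eps/3+o(1)}$ we get
$$\gcd\big(N_{h_{i+1}}(x),N_{h_{i+1}}(y_{i+1})\big)<\kappa(p^{\alpha_i}).$$
By (\ref{gcd}) it follows that $\Pr(E_i\setminus E_{i+1})\ll L^{-10}$.

Hence $\Pr(E_8)\gg L^{-4}$, while $\Pr(E_8\setminus E_9)\ll L^{-10}$. So for some $x$ the set $\mathcal J_x$ contains an $f$-packet of defect at most $p^{3\eps}$, half of whose points lie in $g$-packets of defect at most $p^{3\eps}$. A fiber of $g$ contains at most $d$ of these points. The union $A'\subset\mathcal J_x$ of their $g$-packets therefore has at least $p^{2-7\eps}$ points.

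Let $A$ be the union of the $f$-packets of defect at most $p^{3\eps}$ that are not contained in $\mathcal J_x$. It is disjoint from $A'$, so Proposition \ref{mixing} gives $|A|\le p^{19/10+14\eps}$. By Lemma \ref{count}(a), we have $\gcd(N_f(x),N_f(y))\le p^\eps$ for all but $o(p^2)$ points $y$. By (\ref{gcd}), all but $o(p^2)$ points then lie in $f$-packets of defect at most $p^{3\eps}$. We conclude that $|\mathcal J_x|=(1-o(1))p^2$.
\end{proof}

\section{Many fibers are almost generated by the section}

In this section we prove Proposition \ref{index}. Chebotarev's theorem controls the prime factors of the index only up to $p^{1/4}$. We therefore look for fibers whose order has no larger prime factor. Let $U\subset\mathbb A^1$ be an open set over which $\E$ has good reduction.

For $M=1$, the following lemma is contained in a theorem of Harman [Ha]. The use of two symmetric factors goes back to Balog and Friedlander. For the standard tools in the proof, see [IK], Chapters 6 and 8.

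\begin{lemma}\label{smooth}
Fix $M$. For large $x$, each residue class modulo $M$ contains $\gg\sqrt x$ integers in $(x,x+\sqrt x]$ with no prime factor above $x^{1/4}$.
\end{lemma}
\begin{proof}
Let $\eta>0$ be small and fixed. For an integer $m<x^\eta$, set $y=x/m$ and $H=\sqrt x/m$. Fix a smooth function $w\ge0$ with support in $(0,1)$ and integral $1$. For $k$ prime to $M$, set
$$r(k)=\sum_{k\mid n,\ n\equiv1\ (M)}w\Big(\frac{n-y}H\Big)-\frac H{kM}.$$
Let $a\asymp A$ and $b\asymp B$ be prime to $M$, with $x^{0.12}\ll B\le x^{0.125}$ and $AB\le x^{0.61}$. We claim that
\begin{equation}\label{bilinear}
\sum_{a,b}\alpha_a\beta_b\,r(ab)\ll Hx^{-0.004}\qquad\text{whenever }\ |\alpha_a|,|\beta_b|\le x^{o(1)}.
\end{equation}
Split $a$ and $b$ into classes modulo $M$, apply Poisson summation, and write the Fourier transform of $w$ as an integral. Up to a negligible error, the sum is at most $x^{o(1)}H\Sigma/AB$, where
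$$\Sigma=\sum_a\Big|\sum_{0<|j|\le J}\sum_bc_{j,b}\exp\Big(2\pi i\frac{jy'}{Mab}\Big)\Big|.$$
Here $J=x^{o(1)}AB/H$, $|c_{j,b}|\le1$, and $y'\asymp y$.

Apply the Cauchy--Schwarz inequality in $a$. There are $JBx^{o(1)}$ terms with $jb'=j'b$. For the other terms, set $F=|j/b-j'/b'|y/A$, so that $y/AB^2\ll F\le x^{1/2+o(1)}$. The first and second derivative tests bound the sum over $a$ by $O(F^{1/2}+A/F)\le x^{1/4+o(1)}$. Hence
$$(\Sigma/AB)^2\le x^{o(1)}\big(J/B+J^2x^{1/4}/A\big)\le x^{-0.01+2\eta+o(1)},$$
which proves (\ref{bilinear}).

We now count products $N=mbqn_1n_2$, with weight $w((N-x)/\sqrt x)$, subject to these conditions:
\begin{itemize}
\item $m<x^\eta$ lies in the given residue class, and $bqn_1n_2\equiv1\pmod M$;
\item $b\in[x^{0.12},x^{0.12+\eta}]$ and $q\in[x^{0.08},x^{0.08+\eta}]$ are primes;
\item $n_1$ and $n_2$ have no prime factor below $x^\eta$, and $x^{-2\eta}\le n_1/n_2\le x^{2\eta}$.
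\end{itemize}
Then $n_i=x^{0.4+O(\eta)}$, and each $N$ has $O_\eta(1)$ representations.

Fix $m$ and dyadic ranges for $b$ and $q$. The condition on $n_1/n_2$ can then be bounded from inside and from outside by restricting $n_1$ to intervals of logarithmic length $2\eta\log x+O(1)$. Sieve $n_2$ with the fundamental lemma at level $x^{0.005}$. By (\ref{bilinear}) the remainder is negligible, whatever further condition we put on $n_1$. The count is thus
$$
(1+o(1))\,\frac HM\prod_{\ell<x^\eta,\ \ell\nmid M}\Big(1-\frac1\ell\Big)\sum_b\frac1b\sum_q\frac1q\sum_{n_1}\frac1{n_1},
$$
where from now on $o(1)$ tends to $0$ as first $x\to\infty$ and then $\eta\to0$.

Consider $\sum1/n$ over the integers without prime factors below $x^\eta$ in an interval of this logarithmic length. This sum is always $O(1)$. If the interval lies beyond $x^{\sqrt\eta}$, the fundamental lemma shows that it equals $c_0+o(1)$ for an absolute constant $c_0>0$. In particular the total count is $\gg_\eta\sum_m\sqrt x/(m\log x)\gg_\eta\sqrt x$.

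Next require $n_1=\ell n$ with a prime $\ell>x^{1/4}$. The primes $\ell\le x^{0.4-2\sqrt\eta}$ give a proportion $\sum1/\ell+o(1)=\log1.6+o(1)$ of the total. The larger primes give a proportion $O(\sqrt\eta)$. For small $\eta$ the sum is below $0.48$. By symmetry the same holds for $n_2$. At least four percent of the total remains.
\end{proof}

Our family need not contain a curve of each such order. We will show that it meets most of the relevant isogeny classes. The next lemma adapts the argument of Serre on Hecke operators for noncongruence subgroups, which rests on Ihara's amalgam. Let $\mathbb H$ be the upper half plane.

\begin{lemma}\label{hecke}
There is an integer $n\ge3$ with the following property. Set $Y=\Gamma(n)\backslash\mathbb H$. Let $U'\to Y$ be the classifying map of a component $U'$ of the curve of level $n$ structures on $\E/U_\C$. Let $\alpha$ be an integral $2\times 2$ matrix of determinant $\ell\ell'$, for large primes $\ell\ne\ell'$. Map
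$$Y_\alpha=\big(\Gamma(n)\cap\alpha^{-1}\Gamma(n)\alpha\big)\backslash\mathbb H$$
to $Y$ by $q_1(z)=z$ and by $q_2(z)=\alpha z$. Then $U'\times_YY_\alpha\times_YU'$ is irreducible.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the field of modular functions of all levels. Let $F$ be the Galois closure over $\C(j)$ of the function field of $U'$ for level $3$. Choose a multiple $n$ of $3$ with $F\cap\mathcal F\subset\C(Y)$. The field $F\cdot\C(Y)$ defines a Galois cover $W\to Y$. It dominates $U'$ and is linearly disjoint from $\mathcal F$ over $\C(Y)$. So $q_1^*W$ and $q_2^*W$ are irreducible Galois covers of $Y_\alpha$. If their fiber product is reducible, then $q_1^*W_1\cong q_2^*W_2$ for some nontrivial Galois subcovers $W_i$ of $W$.

If $y\in Y$ is a branch point of $W_1$, then $q_2(q_1^{-1}(y))$ consists of branch points of $W_2$. Two given elliptic curves are linked by only $O(\sqrt{\ell\ell'})$ isogenies of degree $\ell\ell'$, so this set has $\gg\sqrt{\ell\ell'}$ elements. That is impossible for large primes. By symmetry, both $W_i$ are \'etale over $Y$. They are given by surjections $\rho_1,\rho_2$ from $\Gamma(n)$ onto one finite group, with $\rho_1(\delta)=\rho_2(\alpha\delta\alpha^{-1})$ wherever both sides are defined.

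Consider the group of $\delta\in\SL_2(\Z[1/\ell])$ with $\delta\equiv1\pmod n$ and $\alpha\delta\alpha^{-1}\in\SL_2(\Z[1/\ell])$. It has finite index in $\SL_2(\Z[1/\ell])$ and is dense in $\SL_2(\Q_\ell)$. So it is the amalgam of its intersections with $\Gamma(n)$ and with $\alpha^{-1}\Gamma(n)\alpha$, see [Se], II.1.4. Hence $\rho_1$ and the conjugate of $\rho_2$ glue to a homomorphism on this group. Every subgroup of finite index in $\SL_2(\Z[1/\ell])$ is a congruence subgroup [Me]. Thus $\ker\rho_1$ is a congruence subgroup, contradicting the linear disjointness.
\end{proof}

\begin{lemma}\label{smoothfibers}
For $\gg p$ values $\bar u\in\F_p$, the order of $\E_{\bar u}(\F_p)$ has no prime factor above $p^{1/4}$.
\end{lemma}
\begin{proof}
Take $n$ from Lemma \ref{hecke}, and choose an ordinary fiber $E_0$ over $\F_p$. We first find $\gg p$ elliptic curves $E/\F_p$ whose order has the required property and for which $E[n]\cong E_0[n]$ as Galois modules.

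Let $\pi$ be the Frobenius of $E_0$, let $a_0$ be its trace, and set $b=\gcd(n,[\mathrm{End}\,E_0:\Z[\pi]])$. For $a\equiv a_0\pmod{4n^3}$, set $D_a=(a^2-4p)/b^2$. This is a discriminant congruent to $D_{a_0}$ modulo $4n$. For $0<|a|\le\sqrt p$, the number of curves $E$ with trace $a$ whose endomorphism ring $R$ has discriminant $D_a$ is the class number of $R$, by Deuring's theorem.

For these curves we have $E[n]\cong R/nR$, see [Le2]. The matrix of Frobenius on $R/nR$ depends only on $b$, on $a$ modulo $2n$, and on $D_a$ modulo $4n$. For $a=a_0$ it also describes $E_0[n]$. Indeed, at each prime dividing $n$, either $R$ and $\mathrm{End}\,E_0$ agree, or $\pi$ acts on both modules as the same scalar. So $E[n]\cong E_0[n]$.

By Lemma \ref{smooth}, the number $p+1-a$ has the required property for $\gg\sqrt p$ of these $a$. The class number is $\asymp\sqrt p\,L(1,\chi_{D_a})$. By [GS], Prop.~2.2, all but $p^{1/5+o(1)}$ primitive characters of conductor at most $4p$ have $L(1,\chi)$ asymptotic to its Euler product over $\ell\le(\log 4p)^{10}$. Each quadratic field arises from $O(1)$ values of $a$. So outside $p^{1/5+o(1)}$ values of $a$ we have
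$$\log L(1,\chi_{D_a})=\sum_{2n<\ell\le(\log 4p)^{10}}\frac1\ell\Big(\frac{a^2-4p}\ell\Big)+O(1).$$
The Legendre symbols sum to $-1$ as $a$ runs through the classes modulo $\ell$, so the right side has bounded mean square over our progression. Hence $L(1,\chi_{D_a})\gg1$ outside an arbitrarily small proportion of the $a$. This gives the $\gg p$ curves $E$.

It remains to show that all but an arbitrarily small proportion of them admit an isogeny of bounded degree from a fiber of $\E$. For $\zeta\in(\Z/n\Z)^\times$, let $Y_\zeta/\F_p$ classify the curves $E$ with an isomorphism $E_0[n]\to E[n]$ that raises the Weil pairing to the power $\zeta$. Let $U'\to Y_1$ be the component through $E_0$ of the curve of such structures on $\E$. It has a rational point, so it is geometrically irreducible.

For $\ell\equiv\zeta\pmod n$, let $U_\ell$ classify a point of $U'$ together with a subgroup of order $\ell$. Taking the quotient gives a map $U_\ell\to Y_\zeta$. Let $R_\ell(y)$ be the number of $\F_p$-points above $y\in Y_\zeta(\F_p)$.

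Fix $k$ large primes $\ell\equiv\zeta \pmod n$, independently of $p$. For two different ones, $U_\ell\times_{Y_\zeta}U_{\ell'}$ is a twist of the reduction of one of finitely many curves from Lemma \ref{hecke}. So it is geometrically irreducible for large $p$, and so is $U_\ell$. Therefore $\sum_y R_\ell(y)$ and $\sum_y R_\ell(y)R_{\ell'}(y)$ both equal $p+O_k(\sqrt p)$.

Moreover, $R_\ell(y)$ is at most $\deg(U'\to Y_1)$ times the number of rational subgroups of order $\ell$ of the curve $y$. As $\SL_2(\F_\ell)$ acts doubly transitively on $\PP^1(\F_\ell)$, this gives $\sum_yR_\ell(y)^2\le c_1p+O_k(\sqrt p)$, with $c_1$ independent of $\ell$. Altogether,
$$\sum_y\Big(\sum_\ell R_\ell(y)-k\Big)^2\le c_1kp+O_k(\sqrt p).$$
So all $R_\ell(y)$ vanish for at most $c_1p/k+O_k(\sqrt p)$ points $y$. For large fixed $k$, there remain $\gg p$ of our curves $E$. Each is isogenous to a fiber, and each fiber accounts for $O(1)$ of them.
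\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
For large $\ell$, the geometric monodromy group of the $\ell$-division points of $P$ is $\F_\ell^2\rtimes\SL_2(\F_\ell)$. Indeed, it surjects onto $\SL_2(\F_\ell)$, so it contains all translations or none. In the second case, the central element above $-1$ has a unique fixed point. Then $P$ is divisible by $\ell$ in the finitely generated group $\E(\C(u))$, which fails for large $\ell$.

Let $U''\to U$ classify a surjection $\psi\colon\E[\ell]\to\Z/\ell\Z$ together with an $\ell$-division point of $P$ modulo $\ker\psi$. This \'etale cover has degree less than $\ell^3$ and is geometrically connected. By specialization it has $p+O(\ell^3\sqrt p)$ points over $\F_p$.

Suppose that $\ell$ divides the index at $\bar u$. Then $\ell-1$ surjections $\E_{\bar u}(\F_p)\to\Z/\ell\Z$ vanish on $P(\bar u)$. The Kummer map identifies $\E_{\bar u}(\F_p)/\ell$ with the Frobenius coinvariants of $\E_{\bar u}[\ell]$. So these surjections give $\ell(\ell-1)$ rational points of $U''$ above $\bar u$. Hence there are $O(p/\ell^2+\ell\sqrt p)$ such $\bar u$. The sum over the primes $\ell_0<\ell\le p^{1/4}$ is $O(p/\ell_0+p/\log p)$. For large $\ell_0$ this removes at most half of the values from Lemma \ref{smoothfibers}.
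\end{proof}

\section{The section is rarely tangent to torsion}

Proposition \ref{transv} says that modulo $p$, the section $P$ is transversal to the torsion curve through $P(\bar u)$ for most $\bar u$. The link between such tangencies and the Manin map modulo $p$ appears in [BV] and [UV]. The tangencies lie among the zeros of a function of degree $O(p)$, so the degree alone says nothing about their number in $\F_p$. We use Stepanov's method, as Heath-Brown [HB] did for the truncated logarithm.

Write the Picard--Fuchs operator of $\E$ as $\mathcal Lz=(rz')'+qz$, with $r,q\in K(u)$. An elliptic logarithm $z$ of $P$ satisfies $\mathcal Lz=M$ for some $M\in K(u)$, see [Ma]. The map $P\mapsto M$ is additive. It comes from an algebraic identity, which holds equally for the logarithm of the formal group. Shrink $U$ so that $r^{\pm1}$, $q$, and $M$ are regular on it, and so that $j$ is unramified and avoids $0$ and $1728$.

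Let $A\in\F_p(u)$ be the Hasse invariant. It is nonzero of degree $O(p)$, it satisfies $\mathcal LA=0$, and its zeros on $U$ are simple [Ig]. Call $\bar u\in U(\F_p)$ {\em exceptional} if Proposition \ref{transv} fails at $\bar u$ and $N\ne p,p+1$. The excluded values of $N$ account for $o(p)$ points, as in Lemma \ref{count}(a).

\begin{lemma}\label{cartier}
Either there are $O(1)$ exceptional points, or there are $\mu,\xi\in\F_p(u)$ with the following properties. The function $\mu$ is regular on $U$, has degree $O(p)$, and satisfies $\mu'=AM$. The function $\xi$ has degree $O(1)$. We have $\mu(\bar u)=\xi(\bar u)$ at all but $O(1)$ exceptional points.
\end{lemma}
\begin{proof}
For $F\in\F_p(u)$, define $\mathcal CF$ by $F^{(p-1)}=-(\mathcal CF)^p$. At a point $\bar u\in\F_p$ where $F$ is regular, $\mathcal CF(\bar u)$ is the Taylor coefficient of $(u-\bar u)^{p-1}$. The function $F$ is a derivative if and only if $\mathcal CF=0$. A pole of order $O(p)$ of $F$ gives a pole of bounded order of $\mathcal CF$. A double pole with residue zero gives no pole.

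Let $\bar u$ be exceptional. The parameter of $N\cdot P(u_0+e)$ has the form $s=pa+e^2b$, with $a,b\in\Z_p[[e]]$. The formal logarithm is $\sum c_ks^k/k$, with $c_k\in\Z_p[[e]]$. For $0<i<p$ the number $\binom ki/k$ is $p$-integral, and $p^k/k$ is divisible by $p$. So modulo $e^{2p}$, the series $z=(\log s)/N$ is integral, and its reduction is divisible by $e^2$. We have $\mathcal Lz\equiv M$ modulo $(p,e^{2p-2})$.

Modulo this ideal, the derivative of $r(Az'-A'z)$ is $AM$. Hence $\mathcal C(AM)$ vanishes at $\bar u$. This function has bounded degree, so we are in the first case unless it is zero. If it is zero, termwise integration gives a function $\mu$ as stated. We then find
$$(z/A)'\equiv\frac{\mu-\mu(\bar u)}{rA^2}\pmod{p,\,e^p}.$$
Set $\alpha=\mathcal C(\mu/rA^2)$ and $\beta=\mathcal C(1/rA^2)$. Comparing the coefficients of $e^{p-1}$ gives $\alpha(\bar u)=\mu(\bar u)\beta(\bar u)$. At a zero of $A$ on $U$, both $(rA')'$ and $\mu'$ vanish, so the residues of $1/rA^2$ and $\mu/rA^2$ are zero. Hence $\alpha$ and $\beta$ have bounded degree. We can take $\xi=\alpha/\beta$, provided that $\beta\ne0$.

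If $\beta=0$, then $1/rA^2=F'$ for some $F$, and $AF$ is a second solution of $\mathcal L$. In the completion at a pole of $j$, subtract a $p$-th power from $F$ so that its order becomes prime to $p$. We get two solutions whose orders differ modulo $p$. Both orders are roots of the indicial polynomial. But that polynomial has a double root, because the ratio of two periods has a logarithmic singularity there. This is a contradiction.
\end{proof}

\begin{lemma}\label{zeroest}
Fix $k$. For large $p$, in the second case of Lemma \ref{cartier}, the functions $u,u^p,A,A',\mu$ satisfy no polynomial relation over $\F_p$ of degree at most $k$.
\end{lemma}
\begin{proof}
Over $\C$, consider the three-dimensional space of pairs $(z,c)$ with $c$ constant and $\mathcal Lz=cM$. It is spanned by two periods, with $c=0$, and a logarithm of $P$, with $c=1$. The Zariski closure of the monodromy group lies in $\C^2\rtimes\SL_2(\C)$ and surjects onto $\SL_2(\C)$. So it contains all translations or none.

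If it contains none, it fixes the sum of the logarithm and some combination of the periods. The monodromy is integral, so this combination can be taken rational. Then a multiple of $P$ has a single-valued logarithm, and is infinitely divisible in $\E(\C(u))$. That is impossible, so the closure is all of $\C^2\rtimes\SL_2(\C)$.

The pairing $r(Az'-A'z)-c\mu$ identifies the dual space with the space of solutions of
\begin{equation}\label{adjoint}
\mathcal LA=0,\qquad\mu'=AM .
\end{equation}
The solutions with $A\ne0$ form one open orbit. Now take any solution with $A\ne0$ in a differential field extension of $K(u)$, with field of constants $F_0$. By Picard--Vessiot theory, the transcendence degree of $A,A',\mu$ over $F_0(u)$ is the dimension of the orbit, which is $3$.

Suppose that the lemma fails at infinitely many places. An ultraproduct of the corresponding fields $\F_p(u)$ is a differential field extension of $K(u)$, and it contains a solution of (\ref{adjoint}) with $A\neq0$. The functions $u^p$ define a constant that is transcendental over the ultraproduct of the fields $\F_p$, while $u$ is transcendental over all constants. The relations of degree at most $k$ therefore give a nontrivial relation among $A,A',\mu$ over $F_0(u)$. This is a contradiction.
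\end{proof}

\begin{proof}[Proof of Proposition \ref{transv}]
We may assume that we are in the second case of Lemma \ref{cartier}. Fix a large $k$, and let $\Phi$ be a polynomial of degree at most $k$ in $u,u^p,A,A',\mu$. It has $\gg k^5$ coefficients, which we treat as unknowns.

By (\ref{adjoint}), the $i$-th derivative of $\Phi$ is a polynomial of degree at most $k$ in $u^p,A,A',\mu$. Its coefficients are rational functions of $u$ of degree $O(k+i)$, with a common denominator of that degree. Substitute $u$ for $u^p$ and $\xi$ for $\mu$. The identical vanishing of the result, as a polynomial in $A$ and $A'$, amounts to $O(k^2(k+i))$ linear conditions.

For a small constant $c>0$, we can satisfy these conditions for all $i<ck^{3/2}$ with a nonzero polynomial. For large $p$, Lemma \ref{zeroest} shows that $\Phi$ is then a nonzero function of $u$. It has degree $O(kp)$, and it vanishes to order at least $ck^{3/2}$ at all but $O(1)$ exceptional points. So there are $O(p/\sqrt k)$ exceptional points, with an implied constant independent of $k$. As $k$ was arbitrary, their number is $o(p)$.
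\end{proof}

\section*{References}
\begin{itemize}
\setlength{\itemsep}{-1mm}
\item[{[BGS]}] Bourgain, J., Gamburd, A., and Sarnak, P., Markoff surfaces and strong approximation: 1, arXiv:1607.01530.
\item[{[BT]}] Bogomolov, F. and Tschinkel, Yu., Density of rational points on elliptic K3 surfaces, {\em Asian J. Math.}, {\bf 4} (2000), pp. 351--368.
\item[{[BV]}] Buium, A. and Voloch, J.F., Reduction of the Manin map modulo $p$, {\em J. Reine Angew. Math.}, {\bf 460} (1995), pp. 117--126.
\item[{[CGL]}] Chen, X., Gounelas, F., and Liedtke, C., Curves on K3 surfaces, {\em Duke Math. J.}, {\bf 171} (2022), pp. 3283--3362.
\item[{[CZ]}] Corvaja, P. and Zannier, U., On the Hilbert property and the fundamental group of algebraic varieties, {\em Math. Z.}, {\bf 286} (2017), pp. 579--602.
\item[{[De]}] Demeio, J.L., Elliptic fibrations and the Hilbert property, {\em Int. Math. Res. Not.} (2021), pp. 10260--10277.
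\item[{[FLST]}] Fuchs, E., Litman, M., Silverman, J.H., and Tran, A., Orbits on K3 surfaces of Markoff type, {\em Exp. Math.}, {\bf 33} (2024).
\item[{[GM]}] Gvirtz-Chen, D. and Mezzedimi, G., Non-thin rational points for elliptic K3 surfaces, arXiv:2404.06844.
\item[{[GS]}] Granville, A. and Soundararajan, K., The distribution of values of $L(1,\chi_d)$, {\em Geom. Funct. Anal.}, {\bf 13} (2003), pp. 992--1028.
\item[{[Ha]}] Harman, G., Integers without large prime factors in short intervals and arithmetic progressions, {\em Acta Arith.}, {\bf 91} (1999), pp. 279--289.
\item[{[HB]}] Heath-Brown, D.R., An estimate for Heilbronn's exponential sum, {\em Analytic Number Theory, Vol. 2}, Progr. Math. {\bf 139} (1996), pp. 451--463.
\item[{[Ig]}] Igusa, J., Class number of a definite quaternion with prime discriminant, {\em Proc. Nat. Acad. Sci. USA}, {\bf 44} (1958), pp. 312--314.
\item[{[IK]}] Iwaniec, H. and Kowalski, E., {\em Analytic Number Theory}, AMS Colloq. Publ. {\bf 53}, 2004.
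\item[{[KNS]}] Konstantinou, A., Navone, G., and Spencer, H., On the $p$-adic density of rational points on split Kummer surfaces, arXiv:2612.02165.
\item[{[Le1]}] Lenstra, H.W., Factoring integers with elliptic curves, {\em Ann. of Math.}, {\bf 126} (1987), pp. 649--673.
\item[{[Le2]}] Lenstra, H.W., Complex multiplication structure of elliptic curves, {\em J. Number Theory}, {\bf 56} (1996), pp. 227--241.
\item[{[Lu]}] van Luijk, R., A K3 surface associated to certain integral matrices with integral eigenvalues, arXiv:math/0411600.
\item[{[Ma]}] Manin, Yu.I., Rational points on algebraic curves over function fields, {\em Izv. Akad. Nauk SSSR Ser. Mat.}, {\bf 27} (1963), pp. 1395--1440.
\item[{[Me]}] Mennicke, J., On Ihara's modular group, {\em Invent. Math.}, {\bf 4} (1967), pp. 202--228.
\item[{[MP]}] Meiri, C. and Puder, D., The Markoff group of transformations in prime and composite moduli, {\em Duke Math. J.}, {\bf 167} (2018), pp. 2679--2720.
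\item[{[No]}] Nori, M., Zariski's conjecture and related problems, {\em Ann. Sci. \'Ecole Norm. Sup.}, {\bf 16} (1983), pp. 305--344.
\item[{[Pa]}] Pannekoek, R., On $p$-adic density of rational points on K3 surfaces, arXiv:1301.7281.
\item[{[SD]}] Swinnerton-Dyer, P., Density of rational points on certain surfaces, {\em Algebra Number Theory}, {\bf 7} (2013), pp. 835--851.
\item[{[Se]}] Serre, J.-P., {\em Trees}, Springer-Verlag, 1980.
\item[{[SGA 1]}] Grothendieck, A., {\em Rev\^etements \'etales et groupe fondamental}, Lect. Notes in Math. {\bf 224}, Springer-Verlag, 1971.
\item[{[SZ]}] Skorobogatov, A. and Zarhin, Yu., A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces, {\em J. Algebraic Geom.}, {\bf 17} (2008), pp. 481--502.
\item[{[UV]}] Ulmer, D. and Voloch, J.F., New unlikely intersections on elliptic surfaces, arXiv:2508.06680.
\end{itemize}

\end{document}
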